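\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{\textbf{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ubd}{\overline{\dim}_B\,}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{Hyperbolic measures whose dimension is not approximated by horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A horseshoe is an infinite, transitive, locally maximal and totally disconnected hyperbolic set. Katok showed that an ergodic hyperbolic measure $\mu$ of positive entropy is a limit of horseshoes whose entropies tend to that of $\mu$. On surfaces, and in some cases in higher dimension, their Hausdorff dimensions are known to tend to the dimension of $\mu$ as well. It has been an open problem whether this can always be arranged. We prove that it cannot. For every $\varepsilon>0$, every closed manifold of dimension $d\geq3$ carries a $C^\infty$ Axiom~A diffeomorphism of entropy $\log 2$ whose unique measure of maximal entropy has dimension less than $\varepsilon$, while each horseshoe of entropy at least $\varepsilon$ has dimension greater than $d-2$. The constant $d-2$ is optimal.
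\end{abstract}

\section{Introduction}\label{intro}
Let $f$ be a $C^2$ diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$. Let $\mu$ be an ergodic $f$-invariant probability measure whose entropy and Lyapunov exponents $\chi_1(\mu)\geq\dots\geq\chi_d(\mu)$ satisfy
\begin{equation}\label{hyp}
h_\mu(f)>0,\qquad \chi_i(\mu)\neq0\;\text{ for all } i.
\end{equation}
We write $\dim$ for Hausdorff dimension, and $\dim\mu=\inf\{\dim X:\mu(X)=1\}$. The topological entropy of $f$ on a compact invariant set $K$ is denoted by $h(K)$.
\begin{defn}[Approximation by horseshoes]\label{approx}
A \emph{horseshoe} is an infinite, topologically transitive, locally maximal, totally disconnected hyperbolic set. A sequence of horseshoes $K_n$ \emph{approximates} $\mu$ if $h(K_n)\to h_\mu(f)$ and, for every choice of ergodic measures $\mu_n$ on $K_n$,
$$\mu_n\to\mu\;\text{ weakly},\qquad \chi_i(\mu_n)\to\chi_i(\mu)\;\text{ for all } i.$$
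\end{defn}
\noindent
The next theorem comes from \cite{Katok,KM}. The control of the exponents was written out by Avila, Crovisier and Wilkinson \cite{ACW}, and the form given here is recorded in \cite{CWZ}.
\begin{thm}[Katok]\label{katok}
Every $\mu$ as in \eqref{hyp} is approximated by a sequence of horseshoes.
\end{thm}
The dimension approximation problem asks whether the sequence can be chosen so that also
\begin{equation}\label{problem}
\lim_{n\to\infty}\dim K_n=\dim\mu.
\end{equation}
Its study goes back to Mendoza's work \cite{Mendoza} on SRB measures of surface diffeomorphisms. S\'anchez-Salas \cite{SS} lists dimension among the quantities for which one should seek such an approximation, and the problem in higher dimension is the subject of the papers of Wang, Qu and Cao \cite{WQC} and of Cao, Wang and Zhao \cite{CWZ}. They obtained, respectively, the two cases of
\begin{thm}[Wang--Qu--Cao, Cao--Wang--Zhao]\label{known}
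Let $\mu$ be as in \eqref{hyp}. Suppose that $\mu$ is an SRB measure with one-dimensional stable manifolds, or that $\mu$ has exactly two distinct Lyapunov exponents. Then the horseshoes in Theorem~\ref{katok} can be chosen to satisfy \eqref{problem}.
\end{thm}
\noindent
The second case covers all surfaces. We show that on every closed manifold of higher dimension the problem has a negative answer, even when $f$ is uniformly hyperbolic and $\mu$ is its measure of maximal entropy.
\begin{thm}\label{main}
Let $M$ be a closed manifold of dimension $d\geq3$, and let $0<\varepsilon<\log2$. There is a $C^\infty$ Axiom~A diffeomorphism $f$ of $M$, with topological entropy $\log2$ and a unique measure of maximal entropy $\mu$, such that
$$\dim\mu<\varepsilon,$$
while every horseshoe $K$ of $f$ with $h(K)\geq\varepsilon$ satisfies
$$\dim K>d-2.$$
In particular, \eqref{problem} fails for every sequence of horseshoes with $h(K_n)\to h_\mu(f)$.
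\end{thm}
\noindent
Our second result is a converse to the theorem of Cao, Wang and Zhao. As soon as a third exponent is present, however close it is to one of the other two, there is a counterexample.
\begin{thm}\label{spectrum}
Let $\chi_1\geq\dots\geq\chi_d$ be nonzero numbers, at least three of them distinct, with $\chi_1>\log2$ and $\chi_d<-\log2$. There are a $C^\infty$ diffeomorphism $f$ of $S^3\times\mathbb{T}^{d-3}$ and a measure $\mu$ as in \eqref{hyp}, with exactly these exponents, such that
$$\liminf_{n\to\infty}\dim K_n>\dim\mu$$
for every sequence of horseshoes with $h(K_n)\to h_\mu(f)$.
\end{thm}
\noindent
The failure in Theorem~\ref{main} is the largest possible. In \ref{sharp} we prove that for every $\mu$ as in \eqref{hyp} and every approximating sequence,
$$\limsup_{n\to\infty}\dim K_n\leq\dim\mu+d-2.$$
Our measures are not SRB measures, so we do not decide the special case of the problem for SRB measures, which is asked in \cite{WQC}.

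The examples are invariant graphs of linear skew products over Smale's horseshoe. It is known that a small perturbation can make the dimension of such a graph jump, see Kaplan, Mallet-Paret and Yorke \cite{KMY} and D\'iaz, Gelfert, Gr\"oger and J\"ager \cite{DGGJ}. We produce the jump on all horseshoes at once and keep it from happening for $\mu$. There are only countably many horseshoes. In each of them we choose regular trees of long words, of almost full entropy, and we perturb the map only where one of these words is read. An orbit in such a tree meets the perturbation periodically, whereas a $\mu$-typical orbit meets it very seldom. To estimate the dimension of the trees we use Falconer's method of random translations \cite{Falconer}, see also Jordan, Pollicott and Simon \cite{JPS}.

\vspace{4mm}
The paper is arranged as follows. Section~\ref{mainSection} reduces Theorem~\ref{main} to a statement about the full shift, Theorem~\ref{key}. Section~\ref{conclusions} contains the proof of Theorem~\ref{spectrum} and a version for repellers. Theorem~\ref{key} is proved in Section~\ref{keySection}. A standard topological lemma is left to \ref{embedAppendix}.

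\section{Main Theorem}\label{mainSection}
We begin with symbolic notation. Let $\Sigma$ be the space of sequences $a=a_0a_1\dots$ of zeros and ones, and let $\nu$ be the $(\frac12,\frac12)$ Bernoulli measure on it. The left shift, on one-sided or two-sided sequences, is $\sigma$. The length of a word $w$ is $|w|$, and $a|n=a_0\dots a_{n-1}$. For $a\in\{0,1\}^\Z$ put $a^+=a_0a_1\dots$ and $a^-=a_{-1}a_{-2}\dots$. For $C\subseteq\{0,1\}^n$, let $C^\N\subseteq\Sigma$ and $C^\Z\subseteq\{0,1\}^\Z$ be the sets of concatenations of words of $C$ in which a word starts at coordinate $0$. Upper box dimension is denoted by $\ubd$.

Consider a finite strongly connected directed graph whose edges are labelled by $0$ and $1$, so that edges leaving the same vertex have different labels. The set $Y\subseteq\{0,1\}^\Z$ of labels of its bi-infinite paths is called an \emph{irreducible sofic shift}. Its entropy $h(Y)$ is the logarithm of the spectral radius of the graph. There are countably many such shifts, and they include all transitive subshifts of finite type (\cite{LM}, Chapters 3 and 4).

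Fix $m\in\N$ and $0<\lambda<1$.
\begin{defn}[Weight]\label{weight}
A \emph{weight} is a family $\omega=(\omega_w)$, indexed by the nonempty binary words, with
\begin{equation}\label{decay}
\omega_w\in\big[-2^{-|w|^2},\,2^{-|w|^2}\big]^m.
\end{equation}
It determines continuous maps $\varphi,\pi:\Sigma\to\R^m$ by
\begin{equation}\label{pi}
\varphi(a)=\sum_{n\geq1}\omega_{a|n},\qquad \pi(a)=\sum_{j\geq0}\lambda^j\varphi(\sigma^ja).
\end{equation}
\end{defn}
\noindent
Note that
\begin{equation}\label{cocycle}
\pi(a)=\varphi(a)+\lambda\pi(\sigma a).
\end{equation}
All our examples rest on the next theorem, whose proof we postpone to Section~\ref{keySection}.
\begin{thm}\label{key}
For every $\eta>0$ there is a weight with the following two properties.
\begin{enumerate}
\item[(i)] There are Borel sets $G_1,G_2,\ldots\subseteq\Sigma$ with $\nu(\bigcup_NG_N)=1$ and
$$\ubd\pi(G_N)\leq\eta\quad\text{for all }N.$$
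\item[(ii)] For every irreducible sofic shift $Y$ and every $0<t<h(Y)$ there are $n\in\N$ and $C\subseteq\{0,1\}^n$ with $\#C\geq e^{tn}$, $C^\Z\subseteq Y$ and
$$\dim\pi(C^\N)\geq\min\left\{m,\frac{t}{|\log\lambda|}\right\}.$$
\end{enumerate}
\end{thm}

We now turn such a weight into a diffeomorphism. Fix $L>2$ and $0<\rho<\frac12$, and put
$$\tau_0(u)=\frac uL,\quad\tau_1(u)=1-\frac uL,\qquad\psi_0(v)=\rho v,\quad\psi_1(v)=1-\rho v.$$
For $w=w_0\dots w_{n-1}$ write $\tau_w=\tau_{w_0}\circ\dots\circ\tau_{w_{n-1}}$, and likewise $\psi_w$. For $a\in\Sigma$ let $U(a)=\lim_n\tau_{a|n}(0)$ and $V(a)=\lim_n\psi_{a|n}(0)$.
\begin{lem}\label{smooth}
For every weight there is a compactly supported $C^\infty$ function $\Phi_0:\R\to\R^m$ with $\Phi_0(V(a))=\varphi(a)$ for all $a\in\Sigma$.
\end{lem}
\begin{proof}
Let $\gamma=\frac12-\rho$, and let $\beta$ be a $C^\infty$ function supported in $(-\gamma,1+\gamma)$ and equal to $1$ near $[0,1]$. Define
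$$\Phi_0=\sum_{n\geq1}\;\sum_{|w|=n}\omega_w\,\beta\circ\psi_w^{-1}.$$
The intervals $\psi_w([0,1])$ with $|w|=n$ are at mutual distance at least $2\gamma\rho^{n-1}$, so the terms of the inner sum have disjoint supports. By \eqref{decay}, the $C^r$ norm of the inner sum is therefore $O(\rho^{-rn}2^{-n^2})$ for each fixed $r$, and the series converges in $C^r$. At the point $V(a)$ the inner sum equals $\omega_{a|n}$.
\end{proof}

Let $g$ be Smale's horseshoe map \cite{Smale} with rates $L$ and $\rho$, with the source placed at infinity. Thus $g$ is an orientation preserving $C^\infty$ diffeomorphism of $\R^2$, equal to $x\mapsto x/2$ outside a compact set, and
$$g(u,v)=\big(\tau_i^{-1}(u),\psi_i(v)\big)\quad\text{near }\;\tau_i([0,1])\times[0,1],\quad i=0,1.$$
Its nonwandering set consists of a hyperbolic sink and the set $\Lambda_0=U(\Sigma)\times V(\Sigma)$. The homeomorphism $a\mapsto x(a)=(U(a^-),V(a^+))$ from $\{0,1\}^\Z$ to $\Lambda_0$ satisfies $g(x(a))=x(\sigma^{-1}a)$.

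With $\beta$ and $\Phi_0$ as in Lemma~\ref{smooth}, set $\Phi(u,v)=\beta(u)\Phi_0(v)$, and define a diffeomorphism of $\R^2\times\R^m$ by
\begin{equation}\label{F}
F(x,y)=\big(g(x),\;\lambda y+\Phi(g(x))\big).
\end{equation}
It preserves orientation and differs from $(x,y)\mapsto(x/2,\lambda y)$ by a bounded map. Hence it sends every large enough closed ball centered at the origin into its interior. This lets us transplant it to any manifold, by the following lemma, which is proved in \ref{embedAppendix}.
\begin{lem}\label{embed}
Let $F$ be an orientation preserving $C^\infty$ diffeomorphism of $\R^d$, and let $B$ be a closed ball with $F(B)\subseteq\inter B$. Let $M$ be a closed $d$-manifold. Then $B$ can be smoothly identified with a subset of $M$ so that $F|_B$ extends to a $C^\infty$ diffeomorphism $f$ of $M$ whose nonwandering points outside $B$ are finitely many hyperbolic fixed points.
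\end{lem}

\begin{prop}\label{model}
Let $m\in\N$, $L>2$, $0<\rho<\frac12$, $0<\lambda<1$ and $\eta>0$. Every closed manifold of dimension $m+2$ carries a $C^\infty$ Axiom~A diffeomorphism $f$ with a unique measure of maximal entropy $\mu$, such that the following holds. The entropy of $\mu$ is $\log2$, its exponents are $\log L$, $\log\rho$ and $m$ times $\log\lambda$, and
\begin{equation}\label{upper}
\dim\mu\leq\frac{\log2}{\log L}+\frac{\log2}{|\log\rho|}+\eta.
\end{equation}
Every horseshoe $K$ of $f$ satisfies
\begin{equation}\label{lower}
\dim K\geq\frac{h(K)}{\log L}+\min\left\{m,\frac{h(K)}{|\log\lambda|}\right\}.
\end{equation}
\end{prop}
\begin{proof}[Proof of Proposition~\ref{model} using Theorem~\ref{key}]
Take the weight from Theorem~\ref{key} and define $F$ by \eqref{F}. Put
$$P(a)=\big(x(a),\pi(a^+)\big),\qquad\Lambda=P\big(\{0,1\}^\Z\big).$$
Since $\Phi(x(a))=\varphi(a^+)$, identity \eqref{cocycle} gives $F\circ P=P\circ\sigma^{-1}$. So $F|_\Lambda$ is conjugate to the inverse of the full $2$-shift. Apply Lemma~\ref{embed} with a ball $B$ that contains $\Lambda$ in its interior, and let $f$ be the result.

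The nonwandering points of $f$ in $B$ form an invariant set. So if $(x,y)$ is one of them, its backward $F$-orbit is bounded, and this forces $y=\sum_{j\geq0}\lambda^j\Phi(g^{-j}x)$. Moreover $x$ is nonwandering for $g$. Thus $(x,y)$ either lies in $\Lambda$ or is the hyperbolic sink of $F$ above the sink of $g$. Periodic points are dense in $\Lambda$, so the nonwandering set of $f$ is $\Lambda$ together with finitely many hyperbolic fixed points.

Near $\Lambda_0$ the function $\Phi$ does not depend on $u$. Hence at points of $\Lambda$, in the coordinates $(u,v,y)$,
$$DF=\begin{pmatrix}\pm L&0&0\\0&\pm\rho&0\\0&*&\lambda I_m\end{pmatrix}.$$
It follows that $\Lambda$ is hyperbolic and that every ergodic measure on it has the stated exponents. So $f$ satisfies Axiom~A. Its only measure of maximal entropy is the image $\mu$ under $P$ of the two-sided $(\frac12,\frac12)$ Bernoulli measure.

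By Theorem~\ref{key}(i), the union of the sets $\Lambda_0\times\overline{\pi(G_N)}$ has full $\mu$-measure. Upper box dimension is subadditive for products, and the box dimensions of $U(\Sigma)$ and $V(\Sigma)$ are $\log2/\log L$ and $\log2/|\log\rho|$. This proves \eqref{upper}.

Now let $K$ be a horseshoe. Being transitive and infinite, it lies in $\Lambda$, so $K=P(Y)$ for a transitive subshift $Y$ with $h(Y)=h(K)$. By local maximality there is $r$ such that every sequence all of whose $r$-letter subwords occur in $Y$ belongs to $Y$. That is, $Y$ is of finite type, and in particular it is an irreducible sofic shift. Let $0<t<h(K)$, and take $n$ and $C$ from Theorem~\ref{key}(ii). The two halves of a sequence in $C^\Z$ can be chosen independently. So the projection of $K$ to the coordinates $(u,y)$ contains $A\times\pi(C^\N)$, where $A=\{U(a^-):a\in C^\Z\}$. The set $A$ is self-similar with $\#C$ disjoint pieces of ratio $L^{-n}$, and so $\dim A\geq t/\log L$. By the product inequality for Hausdorff dimension (\cite{Mattila}, Chapter 8),
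$$\dim K\geq\dim A+\dim\pi(C^\N)\geq\frac{t}{\log L}+\min\left\{m,\frac{t}{|\log\lambda|}\right\}.$$
Letting $t\to h(K)$ gives \eqref{lower}.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{main} from Proposition~\ref{model}]
Let $m=d-2$ and $\eta=\varepsilon/2$. Choose $L=1/\rho$ so large that $2\log2/\log L<\varepsilon/2$, and $\lambda$ so close to $1$ that $m|\log\lambda|\leq\varepsilon$. Then \eqref{upper} gives $\dim\mu<\varepsilon$. If $h(K)\geq\varepsilon$, then \eqref{lower} gives $\dim K\geq\varepsilon/\log L+m>d-2$.
\end{proof}

\section{Conclusions}\label{conclusions}
For Theorem~\ref{main} we made the two contraction rates very different. For Theorem~\ref{spectrum} it is enough that they are not equal.
\begin{proof}[Proof of Theorem~\ref{spectrum}]
Choose $j$ with $\chi_1>\chi_j>\chi_d$. Passing from a diffeomorphism to its inverse changes the signs of the exponents and preserves horseshoes and entropies. So we may assume $\chi_j<0$. Since $|\chi_d|>\max\{|\chi_j|,\log2\}$, the number
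$$\Delta=\min\left\{1,\frac{\log2}{|\chi_j|}\right\}-\frac{\log2}{|\chi_d|}$$
is positive. Apply Proposition~\ref{model} on $S^3$ with
$$m=1,\quad L=e^{\chi_1},\quad\lambda=e^{\chi_j},\quad\rho=e^{\chi_d},\quad\eta=\Delta/2,$$
and call the result $(f',\mu')$. By \eqref{upper} and \eqref{lower}, horseshoes $K'_n$ of $f'$ with $h(K'_n)\to\log2$ satisfy $\liminf\dim K'_n\geq\dim\mu'+\Delta/2$.

For each $i\notin\{1,j,d\}$ take a $C^\infty$ circle diffeomorphism whose nonwandering set consists of two hyperbolic fixed points, one of which, $p_i$, has multiplier $e^{\chi_i}$. Let $f$ be the product of $f'$ with these maps, and let $\mu$ be the product of $\mu'$ with the point masses at the $p_i$. Then $\mu$ has the required exponents, and the same entropy and dimension as $\mu'$. By transitivity, every horseshoe of $f$ is the product of a horseshoe of $f'$ with a fixed point. The theorem follows.
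\end{proof}
\begin{rem*}
If $M$ may be disconnected, then $\chi_1>0>\chi_d$ suffices in Theorem~\ref{spectrum}. Indeed, permute $k$ copies of the manifold cyclically, applying $f$ once in each cycle. This divides all exponents and entropies by $k$ and changes no dimension.
\end{rem*}
For expanding maps the same phenomenon occurs already in the plane.
\begin{thm}\label{repeller}
Let $d\geq2$ and $0<\varepsilon<\log 2$. There is a $C^\infty$ expanding map $T$, from an open subset of $\R^d$ to $\R^d$, with a repeller conjugate to $(\Sigma,\sigma)$ on which the following holds. The measure of maximal entropy has dimension less than $\varepsilon$, and every subset coded by a transitive subshift of finite type of entropy at least $\varepsilon$ has dimension at least $d-1$.
\end{thm}
\begin{proof}
Let $m=d-1$, and choose $\lambda$ with $m|\log\lambda|<\varepsilon$. Take the weight from Theorem~\ref{key} with $\eta=\varepsilon/2$, and choose $\rho$ with $\log2/|\log\rho|<\varepsilon/2$. For $v$ near $\psi_i([0,1])$ and $y\in\R^m$, put
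$$T(v,y)=\big(\psi_i^{-1}(v),\;\lambda^{-1}(y-\Phi_0(v))\big).$$
Multiplying the weight by a small positive constant preserves (i) and (ii), and makes $T$ expanding in the Euclidean metric. By \eqref{cocycle}, $T(V(a),\pi(a))=(V(\sigma a),\pi(\sigma a))$, and these are the only points whose forward orbit is defined and bounded. So they form a repeller conjugate to $(\Sigma,\sigma)$. Its measure of maximal entropy is carried by the sets $V(\Sigma)\times\overline{\pi(G_N)}$, and so has dimension less than $\varepsilon$. Finally, apply (ii) with $t=m|\log\lambda|$ to the two-sided version of the given subshift. It shows that the projection of the corresponding set to the coordinate $y$ has dimension $m$.
\end{proof}
\begin{rem*}
Some authors use the word horseshoe for a set $X\cup fX\cup\dots\cup f^{k-1}X$, where $X$ is hyperbolic for $f^k$ and $f^k|_X$ is conjugate to a full shift, without asking for local maximality. In our examples such a set is coded by a factor of a transitive subshift of finite type, hence by an irreducible sofic shift. So \eqref{lower}, and with it Theorems~\ref{main} and~\ref{spectrum}, holds under that convention too.
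\end{rem*}

\section{Proof Of Theorem \ref{key}}\label{keySection}
Following Golomb, Gordon and Welch \cite{GGW}, call $C\subseteq\{0,1\}^n$ \emph{comma-free} if for all $w,w'\in C$, no word of $C$ occurs in $ww'$ starting at one of the positions $1,\dots,n-1$. Here positions are counted from $0$. In a sequence from $C^\N$, the words of $C$ then occur only at positions divisible by $n$. A subset of a comma-free set is comma-free.

The proof has three ingredients. The first is a marker construction, of a kind that is standard in symbolic dynamics.
\begin{lem}\label{marker}
Let $Y$ be an irreducible sofic shift and let $0<t<h(Y)$. For arbitrarily large $n$ there is a comma-free $C\subseteq\{0,1\}^n$ with $\#C=\lceil e^{tn}\rceil$ and $C^\Z\subseteq Y$.
\end{lem}
\noindent
The second says that a weight which lives on rare words cannot spread out $\nu$.
\begin{lem}\label{rare}
Let $\delta>0$, and let $\cC$ be a set of nonempty words with
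\begin{equation}\label{sparse}
\sum_{w\in\cC}|w|\,2^{-|w|}\leq\delta.
\end{equation}
Then there are Borel sets $G_N$ with $\nu(\bigcup_NG_N)=1$ such that, for every weight that vanishes off $\cC$ and every $N$,
$$\ubd\pi(G_N)\leq\frac{\delta\log16}{|\log\lambda|}.$$
\end{lem}
\noindent
The third says that a random weight on a comma-free set $C$ does spread out $C^\N$, whatever the weight is on other words.
\begin{lem}\label{random}
Let $C\subseteq\{0,1\}^n$ be comma-free, with $\#C\geq2$ and $\lambda^n\leq\frac13$. Fix the values $\omega_w$ for $w\notin C$ arbitrarily, subject to \eqref{decay}. Choose the values $\omega_w$ for $w\in C$ independently and uniformly in the cube \eqref{decay}. Then almost surely
$$\dim\pi(C^\N)\geq\min\left\{m,\frac{\log\#C}{n|\log\lambda|}\right\}.$$
\end{lem}

\begin{proof}[Deduction of Theorem~\ref{key} from Lemmas~\ref{marker}, \ref{rare} and~\ref{random}]
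Let $\delta=\eta|\log\lambda|/\log16$. List as $(Y_k,t_k)$, $k\geq1$, all pairs consisting of an irreducible sofic shift $Y$ and a rational number $0<t<h(Y)$. Since $t_k<\log2$, the quantity $n\lceil e^{t_kn}\rceil2^{-n}$ tends to $0$ as $n\to\infty$. So Lemma~\ref{marker} lets us choose $n_1<n_2<\cdots$ and comma-free sets $C_k\subseteq\{0,1\}^{n_k}$ with
$$C_k^\Z\subseteq Y_k,\qquad\#C_k=\lceil e^{t_kn_k}\rceil,\qquad\lambda^{n_k}\leq\tfrac13,\qquad n_k\,\#C_k\,2^{-n_k}\leq\delta\,2^{-k}.$$
Then $\cC=\bigcup_kC_k$ satisfies \eqref{sparse}.

Put $\omega_w=0$ for $w\notin\cC$, and choose $\omega_w$ for $w\in\cC$ independently and uniformly in the cubes \eqref{decay}. By Lemma~\ref{rare}, every outcome satisfies (i). For each $k$, condition on the values off $C_k$ and apply Lemma~\ref{random}. We get that almost surely
$$\dim\pi(C_k^\N)\geq\min\left\{m,\frac{t_k}{|\log\lambda|}\right\}.$$
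Fix an outcome for which this holds for all $k$. Given $Y$ and $0<t<h(Y)$, there is $k$ with $Y_k=Y$ and $t_k\geq t$, and $C_k$ is the set required in (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{marker}]
Write $h=h(Y)$. Fix a vertex of the graph that defines $Y$, and let $W_\ell$ be the set of labels of the loops of length $\ell$ at this vertex. Then $W_\ell^\Z\subseteq Y$. Different loops have different labels, so by the Perron--Frobenius theorem $\#W_\ell=e^{(h+o(1))\ell}$ as $\ell\to\infty$ along the multiples of the period of the graph.

Call a word \emph{primitive} if it differs from all its nontrivial cyclic rotations. A word of $W_\ell$ which is not primitive has a period at most $\ell/2$. It is determined by this period and by its first $\lfloor\ell/2\rfloor$ letters, which form a word occurring in $Y$. So there are at most $e^{(h/2+o(1))\ell}$ such words. Hence we may fix $\ell$ for which $W_\ell$ contains a primitive word $z$ and $\#W_\ell-\ell>e^{t\ell}$. Let $W$ be obtained from $W_\ell$ by removing $z$ and all its cyclic rotations, so that $\#W>e^{t\ell}$. For $q\geq1$ put $n=(q+2)\ell$ and
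$$C'=\{z\,z\,w_1\cdots w_q:\;w_1,\dots,w_q\in W\}.$$
Then $(C')^\Z\subseteq Y$, and $\#C'=(\#W)^q\geq e^{tn}$ for all large $q$.

We check that $C'$ is comma-free. Cut a concatenation of two words of $C'$ into blocks of length $\ell$, and suppose that $zz$ occurs in it at position $p$. This occurrence contains a whole block, starting at $p+r$ for some $0\leq r<\ell$, and that block is the rotation of $z$ by $r$. So it is not in $W$, and must equal $z$. As $z$ is primitive, $r=0$. Thus two consecutive blocks equal to $z$ start at $p$, which happens only for $p=0$ and $p=n$. Finally, take for $C$ any subset of $C'$ with $\lceil e^{tn}\rceil$ elements.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rare}]
For $S\subseteq\cC$ put $\|S\|=\sum_{w\in S}|w|$. For $a\in\Sigma$ let $S(a)$ be the set of words of $\cC$ with which $a$ begins. By \eqref{sparse}, $\int\|S(a)\|\,d\nu(a)\leq\delta$. Therefore, by Birkhoff's theorem, the sets
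$$G_N=\Big\{a\in\Sigma:\;\sum_{j=0}^{k-1}\|S(\sigma^ja)\|\leq2\delta k\;\text{ for all }k\geq N\Big\}$$
have a union of full measure.

Summing over the finite subsets $S$ of $\cC$ and using \eqref{sparse} again, we have
$$\sum_S2^{-\|S\|}=\prod_{w\in\cC}\big(1+2^{-|w|}\big)\leq e^\delta\leq4^\delta.$$
So the number of tuples $(S_0,\dots,S_{k-1})$ with $\sum_j\|S_j\|\leq2\delta k$ is at most
$$2^{2\delta k}\Big(\sum_S2^{-\|S\|}\Big)^k\leq16^{\delta k}.$$
If the weight vanishes off $\cC$, then $\varphi(a)=\sum_{w\in S(a)}\omega_w$. By \eqref{pi}, the tuple $(S(a),\dots,S(\sigma^{k-1}a))$ thus determines $\pi(a)$ up to an error of at most $\lambda^k\sup|\varphi|/(1-\lambda)$. Hence for every $k\geq N$, the set $\pi(G_N)$ is covered by at most $16^{\delta k}$ balls of radius $O(\lambda^k)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{random}]
We use the potential theoretic argument of \cite{Falconer}. Put $\kappa=\lambda^n\leq\frac13$. Let $a=w_0w_1\cdots\in C^\N$, where $w_i\in C$. Since $C$ is comma-free, $\sigma^ja$ begins with a word of $C$ only when $n$ divides $j$. Thus
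\begin{equation}\label{split}
\pi(a)=\sum_{i\geq0}\kappa^i\omega_{w_i}+R(a),
\end{equation}
where $R(a)$ depends only on $a$ and on the fixed values off $C$.

Let $b=w'_0w'_1\cdots\in C^\N$ be different from $a$, let $i$ be the first index with $w_i\neq w'_i$, and put $w=w_i$. By \eqref{split},
$$\pi(a)-\pi(b)=\theta\,\omega_w+Z,$$
where the random vector $Z$ is independent of $\omega_w$, and the constant $\theta$ satisfies
$$\theta\geq\kappa^i-\sum_{j>i}\kappa^j\geq\frac{\kappa^i}2.$$
Fix $0<s<m$ with $\kappa^{-s}<\#C$. The vector $\omega_w$ has a bounded density, the same for all $w\in C$, and $|y|^{-s}$ is integrable on the unit ball of $\R^m$. So $A=\sup_{y\in\R^m}\E|\omega_w+y|^{-s}$ is finite and does not depend on $w$. Conditioning on $Z$, we obtain
$$\E\,|\pi(a)-\pi(b)|^{-s}\leq A\,\theta^{-s}\leq2^sA\,\kappa^{-is}.$$

Let $\nu_C$ be the measure on $C^\N$ under which the words $w_0,w_1,\dots$ are independent and uniform in $C$. The diagonal is null for $\nu_C\times\nu_C$, and the pairs whose first difference has index $i$ have measure at most $(\#C)^{-i}$. By Fubini's theorem,
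$$\E\iint\frac{d\nu_C(a)\,d\nu_C(b)}{|\pi(a)-\pi(b)|^s}\leq2^sA\sum_{i\geq0}\left(\frac{\kappa^{-s}}{\#C}\right)^i<\infty.$$
So almost surely $\pi(C^\N)$ carries a probability measure of finite $s$-energy, and then $\dim\pi(C^\N)\geq s$ (\cite{Mattila}, Chapter 8). It remains to let $s$ increase to $\min\{m,\log\#C/|\log\kappa|\}$ along a sequence.
\end{proof}

\appendix
\gdef\thesection{Appendix \Alph{section}}

\section{Placing The Model In A Closed Manifold}\label{embedAppendix}
\begin{proof}[Proof of Lemma~\ref{embed}]
Let $H$ be a Morse function on $M$ which attains its minimum at a single point, and let $f_0$ be the time-one map of the flow of $-\nabla H$. For $c$ slightly above the minimum, a Morse chart followed by an affine map identifies $\{H\leq c\}$ with $B$. Both $f_0|_B$ and $F|_B$ are then orientation preserving embeddings of $B$ in $\inter B$. By the disc theorem (\cite{Hirsch}, Chapter 8, Theorem 3.1), two such embeddings differ by a compactly supported diffeomorphism of $\inter B$. So there is a $C^\infty$ diffeomorphism $\xi$ of $M$, supported in $\inter B$, such that $f=\xi\circ f_0$ equals $F$ on $B$.

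If $f_0(z)\in B$ then $f(z)\in B$, and otherwise $f(z)=f_0(z)$. Hence the continuous function $H'=\max\{H,c\}$ satisfies $H'\circ f\leq H'$, with strict inequality at every $z\notin B$ that is not critical for $H$. Every such $z$ is therefore wandering. Near each of the finitely many critical points outside $B$ we have $f=f_0$, and these points are hyperbolic fixed points because $H$ is a Morse function.
\end{proof}

\section{The Gap Is At Most $d-2$}\label{sharp}
Here we show that the constant in Theorem~\ref{main} cannot be increased. The bound we prove depends on the exponents. It vanishes exactly when there are two distinct exponents, which is the case treated in \cite{CWZ}.
\begin{thm}\label{bound}
Let $\mu$ be as in \eqref{hyp}, with exponents $\chi_1\geq\dots\geq\chi_d$, and let the horseshoes $K_n$ approximate $\mu$. Then
$$\limsup_{n\to\infty}\ubd K_n-\dim\mu\;\leq\sum_{\chi_i>0}\Big(1-\frac{\chi_i}{\chi_1}\Big)+\sum_{\chi_i<0}\Big(1-\frac{\chi_i}{\chi_d}\Big)\;\leq\;d-2.$$
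\end{thm}
\noindent
By Ruelle's inequality $\chi_1>0>\chi_d$. The second inequality is thus clear, since the terms $i=1$ and $i=d$ vanish and the others are less than $1$. For the first one we quote three known results. For $x$ in a hyperbolic set, let $J^u_k(x)$ and $J^s_k(x)$ be the Jacobians of $D_xf^k$ on the unstable and the stable subspace.
\begin{prop}[\cite{LY}, \cite{BPS}]\label{LYprop}
For $\mu$ as in \eqref{hyp} there are $\gamma_1,\dots,\gamma_d\geq0$ with
$$\dim\mu=\sum_i\gamma_i,\qquad h_\mu(f)=\sum_{\chi_i>0}\gamma_i\chi_i=\sum_{\chi_i<0}\gamma_i|\chi_i|.$$
In particular, $\dim\mu\geq h_\mu(f)/\chi_1+h_\mu(f)/|\chi_d|$.
\end{prop}
\begin{prop}[\cite{Schreiber}]\label{uniform}
Let $(\phi_k)$ be a subadditive sequence of continuous functions over a continuous map of a compact metric space. Then $\lim\frac1k\max\phi_k$ is the supremum of $\lim\frac1k\int\phi_k\,d\mu'$ over the ergodic measures $\mu'$.
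\end{prop}
\begin{prop}[Volume lemma, \cite{BR}, see also \cite{Bowen}, Lemma 4.7]\label{volume}
Let $K$ be a horseshoe of a $C^2$ diffeomorphism. For every small $r>0$ there is $A>0$ such that for all $p\in K$ and $k\geq1$,
$$\vol\{z:\dist(f^jz,f^jp)\leq r\text{ for }0\leq j\leq k\}\leq\frac{A}{J^u_k(p)}.$$
\end{prop}
\begin{proof}[Proof of Theorem~\ref{bound}]
Write $h=h_\mu(f)$, $\chi^+=\sum_{\chi_i>0}\chi_i$ and $\chi^-=\sum_{\chi_i<0}|\chi_i|$. Fix $0<\varepsilon<\min_i|\chi_i|$. Let $K=K_n$, with $n$ so large that $h(K)<h+\varepsilon$ and the exponents of all ergodic measures on $K$ are within $\varepsilon$ of those of $\mu$. By Proposition~\ref{uniform} there is $N$ such that for all $k\geq N$ and $x\in K$,
\begin{gather}
\|D_xf^k\|\leq e^{k(\chi_1+2\varepsilon)},\qquad\|D_xf^{-k}\|\leq e^{k(|\chi_d|+2\varepsilon)},\label{norms}\\
J^u_k(x)\geq e^{k(\chi^+-d\varepsilon)},\qquad J^s_k(x)\leq e^{-k(\chi^--d\varepsilon)}.\label{jacobians}
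\end{gather}
Put $\alpha_+=\chi_1+3\varepsilon$ and $\alpha_-=|\chi_d|+3\varepsilon$. Using \eqref{norms}, choose $r_0>0$ so small that $\|Df^{\pm N}\|\leq e^{N\alpha_\pm}$ on the closed $r_0$-neighborhood of $K$. We also require that Proposition~\ref{volume} applies with radius $2r_0$, and that $\log|\det Df|$ changes by at most $\varepsilon$ over distances at most $2r_0$. Let $Q\geq1$ be a common Lipschitz constant of the maps $f^j$ with $|j|\leq N$.

For small $r>0$, let $a$ and $b$ be the largest integers with
\begin{equation}\label{ab}
Qre^{a\alpha_+}\leq r_0,\qquad Qre^{b\alpha_-}\leq r_0,
\end{equation}
and put $\dist_{a,b}(z,x)=\max_{-b\leq j\leq a}\dist(f^jz,f^jx)$. Suppose that $x\in K$ and $\dist(z,x)\leq r$. By induction and the mean value inequality, $\dist(f^{iN}z,f^{iN}x)\leq re^{iN\alpha_+}$ as long as $0\leq iN\leq a$, and similarly for the backward iterates. With \eqref{ab} this gives $\dist_{a,b}(z,x)\leq r_0$.

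Let $X$ be a maximal $r_0$-separated subset of $K$ for $\dist_{a,b}$. Then $\#X\ll e^{(a+b)(h+\varepsilon)}$, where here and below the implied constant does not depend on $r$. By the previous paragraph, the $r$-neighborhood $K(r)$ of $K$ is covered by the sets
$$B_x=\{z:\dist_{a,b}(z,x)\leq2r_0\},\qquad x\in X.$$
Let $x\in X$ and $p=f^{-b}x$. By Proposition~\ref{volume},
$$\vol(f^{-b}B_x)\ll\frac1{J^u_{a+b}(p)}=\frac1{J^u_b(p)\,J^u_a(x)}.$$
The angle between the stable and unstable subspaces is bounded below on $K$. So on $f^{-b}B_x$ we have
$$|\det Df^b|\leq e^{\varepsilon b}|\det D_pf^b|\ll e^{\varepsilon b}J^u_b(p)\,J^s_b(p).$$
Hence $\vol(B_x)\ll e^{\varepsilon b}J^s_b(p)/J^u_a(x)$. Summing over $X$ and using \eqref{jacobians},
$$\vol K(r)\ll\exp\Big(a\big(h-\chi^++(d+1)\varepsilon\big)+b\big(h-\chi^-+(d+2)\varepsilon\big)\Big).$$
Now $\ubd K=d+\limsup_{r\to0}\log\vol K(r)/|\log r|$. By \eqref{ab}, $a/|\log r|\to1/\alpha_+$ and $b/|\log r|\to1/\alpha_-$. Therefore
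$$\ubd K\leq d+\frac{h-\chi^++(d+1)\varepsilon}{\chi_1+3\varepsilon}+\frac{h-\chi^-+(d+2)\varepsilon}{|\chi_d|+3\varepsilon}.$$
This holds for all large $n$, so letting $\varepsilon\to0$ we get
$$\limsup_{n\to\infty}\ubd K_n\leq\frac h{\chi_1}+\frac h{|\chi_d|}+\Big(d-\frac{\chi^+}{\chi_1}-\frac{\chi^-}{|\chi_d|}\Big).$$
The expression in parentheses is the sum in the statement, and by Proposition~\ref{LYprop} the first two terms add up to at most $\dim\mu$.
\end{proof}

\end{document}
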